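\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Thermally Damped Structural Acoustics in Chambers of Arbitrary Shape:
Rational Decay with no Geometric Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a wave equation in a three dimensional chamber, coupled across a
flat wall to a thermoelastic plate. Heat conduction in the plate is the only
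dissipation. Rational decay of this system is known under restrictive geometric
conditions on the hard walls. Without them, classical solutions need not decay
uniformly faster than $1/\log t$. We show that no geometric condition is needed
if the system is excited through the wall, or if it is the wall that is
observed. In every Lipschitz chamber, finite energy solutions with zero acoustic
data decay at the uniform rate $t^{-1/12}$. For arbitrary data, the plate and
its temperature decay like $t^{-1/12}$ if the solution has finite energy, and
like $t^{-1/4}$ if it is classical. The total energy produced by a smooth
transient load on the wall is integrable in time and is $o(1/t)$. This last
exponent is exact in every chamber that is not rationally stable. The proof uses
the monotonicity of a Hilbert--Schmidt norm, which allows Weyl's law to take the
place of geometric control. It also shows that damped waves whose smooth data
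are supported in the damping region have energy $o(1/t)$ in every bounded
domain.
\end{abstract}

\section{Introduction}

\subsection{Opening Remark}

Avalos and Geredeli \cite{AG} asked whether the thermal dissipation of one
flexible wall can force the sound in a chamber to decay at a uniform rate, with
no damping on the other walls. They obtained the rate $t^{-1/8}$ for classical
solutions when the hard walls form a shallow convex roof. If all initial states
are allowed, some such assumption is necessary, because a chamber may trap waves
which the flexible wall barely touches.

In the applications behind this model, however, the noise is not placed inside
the chamber at time zero. It enters through the vibrating wall. Our purpose is
to prove that such noise decays at a rational rate \emph{in every chamber},
however strong the trapping. The same holds for the vibration of the wall
itself, for all initial states.

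The reason can be seen on a single mode. If it is damped at a small rate
$\delta$, its amplitude on the wall is at most of order $\sqrt{\delta}$. The
wall therefore puts an energy of order at most $\delta$ into it, and at time $t$
there remains $\delta e^{-2\delta t}\le 1/t$, whatever the value of $\delta$.
The geometry determines the numbers $\delta$, but the number of modes is bounded
by Weyl's law. We give a rigorous form of this argument which requires no basis
of eigenfunctions.

\subsection{PDE Model}

Let $\Omega\subset\mathbb{R}^{3}$ be a bounded, connected Lipschitz domain. The
flexible wall $\Gamma_0$ is a relatively open subset of $\partial\Omega$ which
is a smoothly bounded domain in a plane, and
$\Gamma_1=\partial\Omega\setminus\overline{\Gamma}_0$. The wall may be as small
as one likes, and nothing more is assumed of $\Gamma_1$. For $t>0$ we consider
\begin{align}
&\left\{
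\begin{array}{ll}
z_{tt}=\Delta z-z & \text{in }\Omega,\\
\partial_\nu z=0 & \text{on }\Gamma_1,\\
\partial_\nu z=w_t & \text{on }\Gamma_0,
\end{array}\right. \label{sysw}\\
&\left\{
\begin{array}{ll}
w_{tt}-\gamma\Delta w_{tt}+\Delta^2w+\alpha\Delta\theta+z_t|_{\Gamma_0}=F
 & \text{on }\Gamma_0,\\
\theta_t-\Delta\theta+\theta-\alpha\Delta w_t=q & \text{on }\Gamma_0,\\
w=0,\quad \Delta w+(1-\mu)B_1w+\alpha\theta=0 & \text{on }\partial\Gamma_0,\\
\partial_\nu\theta+\lambda\theta=0 & \text{on }\partial\Gamma_0.
\end{array}\right. \label{sysp}
\end{align}
Here $z$ is the acoustic potential, $w$ the displacement of the simply supported
plate, and $\theta$ its temperature. The constants satisfy $\alpha>0$,
$\gamma\ge0$, $\lambda\ge0$ and $0<\mu<1$, and
$B_1w=2\nu_1\nu_2w_{x_1x_2}-\nu_1^2w_{x_2x_2}-\nu_2^2w_{x_1x_1}$. The force $F$
and the heat source $q$ are zero unless we say otherwise, in which case the
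system is that of \cite{AG}.

\subsection{Notation}

For a domain $D$, we write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the inner
product and norm of $L^2(D)$, and $(\cdot,\cdot)_{s,D}$ and $\|\cdot\|_{s,D}$
for those of $H^s(D)$. All spaces are complex. A norm without a subscript is
that of the energy space, or an operator norm. The singular values of a compact
operator $X$ are $s_1(X)\ge s_2(X)\ge\dots$, and $\|X\|_{\HS}$ is its
Hilbert--Schmidt norm; see \cite{Simon}. Positive constants $C,c$ depend only on
the chamber and the coefficients, unless otherwise indicated. We shall use the
trace inequality \cite[Theorem 1.5.1.10]{Gri}
\begin{equation}
\|u\|_{\Gamma_0}^2\le C\|u\|_\Omega\|u\|_{1,\Omega}. \label{trace}
\end{equation}

\section{Abstract Setup}

Let $W=H^2(\Gamma_0)\cap H^1_0(\Gamma_0)$. Let $V=H^1_0(\Gamma_0)$ if
$\gamma>0$, and $V=L^2(\Gamma_0)$ if $\gamma=0$. We equip $W$, $V$ and
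$H^1(\Gamma_0)$ with the respective inner products
\begin{align*}
a(w,\psi)&=\mu(\Delta w,\Delta\psi)_{\Gamma_0}
 +(1-\mu)(\nabla^2w,\nabla^2\psi)_{\Gamma_0},\\
m(v,\psi)&=(v,\psi)_{\Gamma_0}+\gamma(\nabla v,\nabla\psi)_{\Gamma_0},\\
b(\theta,\phi)&=(\theta,\phi)_{1,\Gamma_0}
 +\lambda(\theta,\phi)_{\partial\Gamma_0}.
\end{align*}
The state $\Phi=[z,y,w,v,\theta]$, where $y=z_t$ and $v=w_t$, lies in
\[
\bH=H^1(\Omega)\times L^2(\Omega)\times\bH_w,\qquad
\bH_w=W\times V\times L^2(\Gamma_0).
\]
We call $\|\Phi\|^2$ the energy, and regard $\bH_w$ as a subspace of $\bH$.

The generator is most easily defined in weak form. We say that $\Phi\in D(\bA)$
and $\bA\Phi=[y,\dot y,v,\dot v,\dot\theta]\in\bH$ if $y\in H^1(\Omega)$,
$v\in W$, $\theta\in H^1(\Gamma_0)$, and
\begin{align}
(\dot y,\varphi)_\Omega+(z,\varphi)_{1,\Omega}&=(v,\varphi)_{\Gamma_0}
 &&\forall\varphi\in H^1(\Omega), \label{wave}\\
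m(\dot v,\psi)+a(w,\psi)+\alpha(\theta,\Delta\psi)_{\Gamma_0}
 &=-(y,\psi)_{\Gamma_0} &&\forall\psi\in W, \label{plate}\\
(\dot\theta,\phi)_{\Gamma_0}+b(\theta,\phi)&=\alpha(\Delta v,\phi)_{\Gamma_0}
 &&\forall\phi\in H^1(\Gamma_0). \label{heat}
\end{align}
By Green's formulas, these are the equations and boundary conditions
(\ref{sysw})--(\ref{sysp}). We shall need the following operators.

\begin{itemize}
\item $\cP\Phi=[w,v,\theta]$ is the orthogonal projection of $\bH$ onto $\bH_w$.

\item $\cC\Phi=\theta$ maps $D(\bA)$ to $H^1(\Gamma_0)$, with
$\|\cC\Phi\|^2=b(\theta,\theta)$.

\item $\cQ\Phi=[v,\theta]$ maps $D(\bA)$ to
$U=H^1_0(\Gamma_0)\times H^1(\Gamma_0)$.

\item $\bA_w$ is the generator of the isolated wall. It is defined on $\bH_w$ by
(\ref{plate})--(\ref{heat}) with $y$ replaced by $0$.

\item $\cB:L^2(\Gamma_0)\to\bH_w$ is given by $\cB p=[0,v_p,0]$, where
$m(v_p,\psi)=(p,\psi)_{\Gamma_0}$ for all $\psi\in V$. Thus
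\begin{equation}
\cP\bA\Phi=\bA_w\cP\Phi-\cB(y|_{\Gamma_0}),\qquad\Phi\in D(\bA). \label{split}
\end{equation}
\end{itemize}

\begin{theorem}\label{WP}
The operator $\bA$ is boundedly invertible and generates a contraction semigroup
$T(t)$ on $\bH$. Moreover, $\re(\bA\Phi,\Phi)=-\|\cC\Phi\|^2$, so that for
$\Phi_0\in D(\bA)$,
\begin{equation}
\|T(t)\Phi_0\|^2+2\int_0^t\|\cC T(s)\Phi_0\|^2\,ds=\|\Phi_0\|^2. \label{energy}
\end{equation}
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{WP}:} This is stated in \cite{AG} for
$C^2$ chambers. The dissipation identity follows on taking
$[\varphi,\psi,\phi]=[y,v,\theta]$ above. The equation
$\bA\Phi=[f_1,\dots,f_5]$ says that $y=f_1$, $v=f_3$, and
\begin{equation}
\begin{aligned}
(z,\varphi)_{1,\Omega}&=(f_3,\varphi)_{\Gamma_0}-(f_2,\varphi)_\Omega,\\
b(\theta,\phi)&=(\alpha\Delta f_3-f_5,\phi)_{\Gamma_0},\\
a(w,\psi)&=-m(f_4,\psi)-\alpha(\theta,\Delta\psi)_{\Gamma_0}
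 -(f_1,\psi)_{\Gamma_0}.
\end{aligned}\label{inverse}
\end{equation}
These problems are uniquely solvable, in this order. Hence $0\in\rho(\bA)$, the
operators $\cC\bA^{-1}$ and $\cQ\bA^{-1}$ are bounded, and the Lumer--Phillips
theorem applies. \ $\square$

\medskip

We quote two known properties of the isolated wall. They are used only in
Step III of Section \ref{sec:main}.

\begin{theorem}[\cite{AL,AL2,LT}]\label{wall}
For each $\gamma\ge0$ there is $\omega>0$ such that $S(t)=e^{\bA_wt}$ satisfies
$\|S(t)\|\le Ce^{-\omega t}$. If $\gamma=0$, then $S(t)$ is also analytic, and
therefore $\|\bA_w^jS(t)\|\le Ct^{-j}$ for $j=1,2$ and all $t>0$.
\end{theorem}

\section{The Main Results}

\subsection{Statement of Results}

No geometric assumption is in force below, apart from the example at the end of
Theorem \ref{sharp}. Our first result gives uniform rates for data of finite
energy.

\begin{theorem}\label{main}
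Let $\Phi(t)=T(t)\Phi_0$ and $t\ge1$.

(a) For arbitrary initial data, the wall satisfies
\begin{align}
\|[w(t),w_t(t),\theta(t)]\|&\le Ct^{-1/12}\|\Phi_0\|,
 &&\Phi_0\in\bH, \label{r0}\\
\|[w(t),w_t(t),\theta(t)]\|&\le Ct^{-1/4}\|\bA\Phi_0\|,
 &&\Phi_0\in D(\bA). \label{r1}
\end{align}

(b) If $\Phi_0\in\bH$ and $z(0)=z_t(0)=0$, then the entire solution satisfies
\begin{equation}
\|\Phi(t)\|\le Ct^{-1/12}\|\Phi_0\|, \label{r2}
\end{equation}
and the wall satisfies $\|\cP\Phi(t)\|\le Ct^{-1/6}\|\Phi_0\|$.
\end{theorem}

Next, let the system start from rest, and let a load $G=[F,q]$ act on the wall
during $0\le t\le1$. We allow $G$ to take values in the antidual
$U'=H^{-1}(\Gamma_0)\times H^1(\Gamma_0)'$. The solution $\Phi_G$ is given by
Duhamel's formula, which in weak form reads
\begin{equation}
(\Phi_G(t),\Xi)=\int_0^t\langle G(s),\cQ T(t-s)^*\Xi\rangle\,ds,
\qquad\Xi\in D(\bA^*). \label{duhamel}
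\end{equation}
(Proposition \ref{spec}(ii) shows that $\cQ$ is bounded on $D(\bA^*)$ as well.)

\begin{theorem}\label{loads}
There is a bounded, nonincreasing function $M\in L^2(0,\infty)$, necessarily
$o(t^{-1/2})$, with the following properties.

(a) If $\Phi_0\in D(\bA^3)$, then
$\|w_t(t)\|_{1,\Gamma_0}+\|\theta(t)\|_{1,\Gamma_0}\le M(t)\|\bA^3\Phi_0\|$.

(b) If $G\in H^3_0(0,1;U')$, then
$\|\Phi_G(t+1)\|\le M(t)\|G\|_{H^3(0,1;U')}$ for $t\ge0$, and
\begin{equation}
\int_0^\infty\|\Phi_G(t)\|^2\,dt<\infty,\qquad
\|\Phi_G(t)\|^2=o(1/t). \label{law}
\end{equation}
\end{theorem}

The exponent in (\ref{law}) is exact, except in chambers where all classical
solutions already decay rationally. Let $\cG$ be the Fr\'echet space of smooth
functions $\mathbb{R}\to U'$ supported in $[0,1]$.

\begin{theorem}\label{sharp}
In each chamber, exactly one of the following holds.
\begin{description}
\item[(I)] $\|T(t)\bA^{-1}\|=O(t^{-\epsilon})$ for some $\epsilon>0$. In this
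case $\|\Phi_G(t)\|$ decays faster than every power of $t$, for all $G\in\cG$.

\item[(II)] All $G$ outside a meager subset of $\cG$ satisfy
\[
\limsup_{t\to\infty}t^{1+\epsilon}\|\Phi_G(t)\|^2=\infty
\quad\text{for every }\epsilon>0.
\]
\end{description}
Suppose that $\Omega$ is invariant under rotations about an axis, that $r$ is
the distance to this axis, and that $\sup_{\Gamma_0}r<\sup_\Omega r$. Then
$\|T(t)\bA^{-1}\|\ge c/\log t$ for large $t$, and so (II) holds.
\end{theorem}

Finally, no choice of chamber makes the rates of Theorem \ref{main} faster than
rational.

\begin{theorem}\label{lower}
In every chamber:

(a) $\|\cP T(t)\|=\|T(t)\cP\|$ is not square integrable on $(0,\infty)$. In
particular, neither (\ref{r0}) nor (\ref{r2}) holds with an exponent larger than
$1/2$.

(b) $\|T(t)\bA^{-1}\|\ge c\,(t\log t)^{-1/2}$ for large $t$.
\end{theorem}

\begin{remark}\upshape
We do not know whether the exponents in Theorem \ref{main} are the best ones
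valid for all chambers. Nor do these theorems give a rate for the total energy
of arbitrary acoustic data. The example in Theorem \ref{sharp} shows that a
rational rate of that kind is false in general.
\end{remark}

\begin{remark}\upshape
One hypothesis of \cite{AG} is that $(x-x_0)\cdot\nu\le0$ on $\Gamma_1$ for some
$x_0$. This forces $\Gamma_1$ to meet $\Gamma_0$ along an edge. Indeed,
$(x-x_0)\cdot\nu$ is constant on $\Gamma_0$. If $\partial\Omega$ were $C^1$,
continuity would give $(x-x_0)\cdot\nu\le0$ on all of $\partial\Omega$, whereas
its integral is $3|\Omega|$. Smooth chambers are thus a natural setting for our
results. For instance, every $C^1$ chamber of revolution whose flexible wall is
a coaxial disc falls under the example in Theorem \ref{sharp}.
\end{remark}

\begin{remark}\upshape
Persistent random noise cannot build up in any chamber. Let
$G(t)=\sum_{j\ge0}\xi_jG_0(t-j)$, where $G_0\in H^3_0(0,1;U')$ and the $\xi_j$
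are orthonormal random variables. The expected energy at time $t$ is
$\sum_{j\le t}\|\Phi_{G_0}(t-j)\|^2$. By Theorem \ref{loads} it is bounded
uniformly in $t$.
\end{remark}

\subsection{Relevant Literature and Further Remarks}

Lasiecka and Lebiedzik \cite{LL} obtained uniform decay for a thermoelastic wall
by adding damping on the boundary of the chamber. The paper \cite{AG} removed
that damping, at the price of geometric conditions and smooth data. Its estimate
covers the entire solution for all data in $D(\bA)$, and so is not contained in
ours. For the wall component, (\ref{r1}) doubles its exponent and removes its
geometric hypotheses. It also proves strong stability without geometric
conditions, but with no rate.

The closest precedent for Theorem \ref{main}(b) is due to Avalos, Lasiecka and
Rebarber \cite{ALR}. For a structurally damped wall, they showed that solutions
with zero wave data decay uniformly, at an unspecified rate. To our knowledge,
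no explicit rate valid in all chambers was previously known, for either kind of
wall.

Rational decay is usually derived from an observability inequality, as in
Russell \cite{Rus} and Chill et al.\ \cite{CPSST}, or from the resolvent
criterion of Borichev and Tomilov \cite{BT}. For waves coupled to boundary
dynamics, see also Nicaise, Paunonen and Seifert \cite{NPS} and Parada and
Vanspranghe \cite{PV}. These methods need quantitative information on the whole
chamber, typically the geometric control condition of \cite{BLR} or a multiplier
condition. When none is available, the standard conclusion for damped waves is
the logarithmic decay of Lebeau \cite{Leb} and Lebeau and Robbiano \cite{LR}.

Our argument uses neither observability nor a bound for the resolvent on
$i\mathbb{R}$. The energy identity says that $\theta$ is square integrable in
time along each orbit, which in itself gives no pointwise rate. We sum this
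identity over an orthonormal basis and observe that the resulting function of
time is monotone (Proposition \ref{key}). This gives bounds in operator norm,
which can be dualized and so become bounds on the total energy.

Several ingredients are borrowed. The summed energy identity is a form of the
equipartition principle of statistical energy analysis \cite{Lyon}. That a count
of resonances limits the harm done by trapping is also the theme of Lafontaine,
Spence and Wunsch \cite{LSW}, who work with most frequencies rather than all
times. The plate velocity is recovered from the heat equation as in
\cite{AL,AG}. Step III of Section \ref{sec:main} uses the classical H\"older
regularity argument for analytic semigroups \cite{Lun}, and the example in
Theorem \ref{sharp} uses whispering gallery modes and Agmon's estimate
\cite{Agmon}.

\section{Associated Spectral Analysis}

Let $J[z,y,w,v,\theta]=[-z,y,w,-v,\theta]$. This unitary involution commutes
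with $\cP$.

\begin{proposition}\label{spec}
(i) $s_n(\bA^{-1})\le Cn^{-1/3}$.

(ii) $\bA^*=J\bA J$, and hence $T(t)^*=JT(t)J$.

(iii) $T(t)\Phi\to0$ as $t\to\infty$, for every $\Phi\in\bH$.
\end{proposition}

\noindent\textbf{Proof of Proposition \ref{spec}:} (i) The embedding
$H^1(\Omega)\subset L^2(\Omega)$ has singular values $O(n^{-1/3})$, because
$\Omega$ is Lipschitz. The embeddings $H^1(\Gamma_0)\subset L^2(\Gamma_0)$,
$W\subset V$ and $W\subset L^2(\Gamma_0)$ have singular values $O(n^{-1/2})$. By
(\ref{inverse}), $\bA^{-1}$ is a finite sum of operators, each of which factors
boundedly through one of these four embeddings or through its adjoint.

(ii) For $\Phi$ and $\Phi'=[z',y',w',v',\theta']$ in $D(\bA)$, the relations
(\ref{wave})--(\ref{heat}) give
\begin{align*}
(J\bA\Phi,\Phi')={}&-(y,z')_{1,\Omega}-(z,y')_{1,\Omega}
 +(v,y')_{\Gamma_0}+(y,v')_{\Gamma_0}+a(v,w')+a(w,v')\\
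&+\alpha(\theta,\Delta v')_{\Gamma_0}+\alpha(\Delta v,\theta')_{\Gamma_0}
 -b(\theta,\theta').
\end{align*}
This form is Hermitian. So $J\bA$ is symmetric and onto, and therefore
self-adjoint.

(iii) We argue as in \cite{AG}. The resolvent is compact, so by \cite{AB} it
suffices to exclude $\bA\Phi=i\beta\Phi$ with $\Phi\ne0$ and $\beta\ne0$ real.
For such a $\Phi$, the dissipation identity gives $\theta=0$. Then (\ref{heat})
gives $\Delta v=0$, so that $v=w=0$, and (\ref{plate}) gives $y|_{\Gamma_0}=0$.
Thus $z$ solves $\Delta z+(\beta^2-1)z=0$ with zero Cauchy data on $\Gamma_0$.
Its extension by zero across $\Gamma_0$ solves the same equation, and is
therefore analytic. Hence $z=0$ and $\Phi=0$. \ $\square$

\medskip

The next statement is the source of all our decay estimates.

\begin{proposition}\label{key}
Let $A$ generate a contraction semigroup $e^{At}$ on a separable Hilbert space.
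Let $\cC$ be bounded from $D(A)$ into a Hilbert space, with
$\re(Ax,x)\le-\|\cC x\|^2$ on $D(A)$. Let $X$ be a Hilbert--Schmidt operator
which commutes with the semigroup and has range in $D(A)$. Then
$h(t)=\|\cC e^{At}X\|_{\HS}^2\in[0,\infty]$ is nonincreasing, and
\begin{equation}
\int_0^\infty h(t)\,dt\le\frac12\|X\|_{\HS}^2,\qquad
\|\cC e^{At}X\|^2\le h(t)\le\frac{\|X\|_{\HS}^2}{2t}. \label{hs}
\end{equation}
\end{proposition}

\noindent\textbf{Proof of Proposition \ref{key}:} For $s\ge0$ we have
$\cC e^{A(t+s)}X=(\cC e^{At}X)e^{As}$. Composition with a contraction does not
increase the Hilbert--Schmidt norm, so $h$ is nonincreasing. If $\{e_j\}$ is an
orthonormal basis, then
\[
2\int_0^\infty\|\cC e^{At}Xe_j\|^2\,dt\le\|Xe_j\|^2.
\]
Summing over $j$ gives the first inequality in (\ref{hs}). The second follows
from $th(t)\le\int_0^th$. \ $\square$

\medskip

Before returning to the chamber, we record a consequence for the classical
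damped wave equation.

\begin{corollary}\label{dw}
Let $\mathcal{O}\subset\mathbb{R}^d$ be any bounded open set, and let
$\sigma\ge0$ be smooth and bounded on $\mathcal{O}$. Let $u$ solve
$u_{tt}-\Delta u+\sigma u_t=0$ with the Dirichlet condition, and with initial
data in $C_c^\infty(\{\sigma>0\})$. Then the energy
$\|\nabla u\|_{\mathcal{O}}^2+\|u_t\|_{\mathcal{O}}^2$ is integrable on
$(0,\infty)$ and is $o(1/t)$.
\end{corollary}

\noindent\textbf{Proof of Corollary \ref{dw}:} On $H^1_0\times L^2$, let
$A[u,v]=[v,\Delta u-\sigma v]$ and $\cC[u,v]=\sigma^{1/2}v$. As above,
$s_n(A^{-1})=O(n^{-1/d})$, so $A^{-k}$ is Hilbert--Schmidt for an integer
$k>d/2$. Proposition \ref{key} applies to $A^*$ with $X=(A^*)^{-k}$. Taking
adjoints, we find that $\|e^{At}A^{-k}\cC^*\|$ is square integrable.

Let $x_0$ be the initial state. Then $A^{k+1}x_0=[p_1,p_2]$ has components in
$C_c^\infty(\{\sigma>0\})$, and
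\[
x_0=A^{-k}[0,p_1]+A^{-1}A^{-k}[0,p_2+\sigma p_1].
\]
Both vectors in brackets lie in the range of $\cC^*$. So the energy is
integrable. Since it is nonincreasing, it is $o(1/t)$. \ $\square$

\section{Proof of Theorem \protect\ref{main}}\label{sec:main}

For $\beta\ge1$, the operator $R_\beta=\beta(\beta-\bA)^{-1}$ will serve as a
cutoff to frequencies below $\beta$. Dissipativity gives
$\|(\beta-\bA)\Phi\|^2\ge\beta^2\|\Phi\|^2+\|\bA\Phi\|^2$, and so
\begin{equation}
\|R_\beta\|\le1,\qquad\|\bA R_\beta\|\le\beta. \label{Rb}
\end{equation}
Since $R_\beta=\bA^{-1}(\bA R_\beta)$, Proposition \ref{spec}(i) yields
$s_n(R_\beta)\le\min(1,C\beta n^{-1/3})$. H\"older's inequality for Schatten
norms then gives
\begin{equation}
\|R_\beta^2\|_{\HS}^2\le\sum_ns_n(R_\beta)^4\le C\beta^3. \label{count}
\end{equation}

\medskip

\emph{Step I (The temperature controls the plate velocity).} Let
$\Phi\in D(\bA^2)$. Taking $\phi=v\in H^1_0(\Gamma_0)$ in (\ref{heat}), we get
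\[
\alpha\|\nabla v\|_{\Gamma_0}^2\le
C\big(\|\dot\theta\|_{\Gamma_0}+\|\theta\|_{1,\Gamma_0}\big)\|v\|_{1,\Gamma_0}.
\]
Here $\dot\theta=\cC\bA\Phi$. By Poincar\'e's inequality,
\begin{equation}
\|\cQ\Phi\|_U\le C\big(\|\cC\bA\Phi\|+\|\cC\Phi\|\big). \label{QC}
\end{equation}

\medskip

\emph{Step II (Low frequencies).} We claim that
\begin{equation}
\|\cP T(t)R_\beta^4\|\le C\beta^{3/2}t^{-1/3}
\qquad\text{for }1\le\beta\le t^{1/6}. \label{low}
\end{equation}
Let $\|\Phi_0\|=1$, $\Phi=T(t)R_\beta^4\Phi_0$, and
$\varepsilon=\beta^3t^{-1/2}\le1$. By (\ref{Rb}) and (\ref{count}),
$\|\bA^jR_\beta^4\|_{\HS}\le C\beta^{j+3/2}$ for $j=0,1,2$. Proposition
\ref{key} gives
\[
\|\cC\bA^j\Phi\|\le C\varepsilon\beta^{j-3/2}\quad(j=0,1,2),\qquad
\|\cC\bA^{-1}\Phi\|\le C\varepsilon\beta^{-3/2},
\]
where the last bound is the case $j=0$ applied to $\bA^{-1}\Phi_0$. The fourth
components of $\bA^{-1}\Phi$, $\Phi$ and $\bA\Phi$ are $w$, $v$ and $\dot v$.
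Applying (\ref{QC}) to these three vectors, we obtain
\begin{equation}
\begin{gathered}
\|w\|_{1,\Gamma_0}+\|\theta\|_{1,\Gamma_0}\le C\varepsilon\beta^{-3/2},\\
\|v\|_{1,\Gamma_0}\le C\varepsilon\beta^{-1/2},\qquad
\|\dot v\|_{1,\Gamma_0}\le C\varepsilon\beta^{1/2}.
\end{gathered}\label{comp}
\end{equation}

It remains to bound $w$ in $W$, and for this we need the pressure on the wall.
By (\ref{trace}) and (\ref{Rb}),
\[
\|y\|_{\Gamma_0}^2\le C\|\Phi\|\|\bA\Phi\|\le C\beta.
\]
For $\psi\in C_c^\infty(\Gamma_0)$ we have
$a(w,\psi)=-(\nabla w,\nabla\Delta\psi)_{\Gamma_0}$. So (\ref{plate}) and
(\ref{comp}) give $\|y\|_{-3,\Gamma_0}\le C\varepsilon\beta^{1/2}$.
Interpolation \cite[Chapter 1, Section 12]{LM} now yields
\[
\|y\|_{-1,\Gamma_0}\le C\|y\|_{-3,\Gamma_0}^{1/3}\|y\|_{\Gamma_0}^{2/3}
\le C\varepsilon^{1/3}\beta^{1/2}.
\]
We take $\psi=w$ in (\ref{plate}), and absorb the term
$\alpha(\theta,\Delta w)_{\Gamma_0}$ by Young's inequality:
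\begin{align*}
a(w,w)&\le C\big(\|\dot v\|_{1,\Gamma_0}+\|y\|_{-1,\Gamma_0}\big)
 \|w\|_{1,\Gamma_0}+C\|\theta\|_{\Gamma_0}^2\\
&\le C\varepsilon^{4/3}\beta^{-1}.
\end{align*}
With (\ref{comp}), this gives $\|\cP\Phi\|\le C\varepsilon^{2/3}\beta^{-1/2}$,
which is (\ref{low}).

\medskip

\emph{Step III (High frequencies).} Apart from an exponentially small transient,
the state of the wall is H\"older continuous in time. Precisely, we claim that
for $t,\tau\ge0$ and $\Phi_0\in\bH$,
\begin{equation}
\|\cP T(t+\tau)\Phi_0-\cP T(t)\Phi_0\|\le
C\tau^{1/2}\|\Phi_0\|+Ce^{-\omega t}\|\cP\Phi_0\|. \label{holder}
\end{equation}
By density, we may assume that $\Phi_0\in D(\bA)$ and $\|\Phi_0\|=1$. Put
$g(t)=z(t)|_{\Gamma_0}$ for $t\ge0$, and $g(t)=g(0)$ for $t<0$. Contractivity
gives $\|z(t)\|_{1,\Omega}\le1$ and $\|z(t)-z(s)\|_\Omega\le|t-s|$. Hence, by
(\ref{trace}),
\begin{equation}
\|g(t)\|_{\Gamma_0}\le C,\qquad
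\|g(t)-g(s)\|_{\Gamma_0}\le C|t-s|^{1/2}. \label{g}
\end{equation}
For $t>0$ we have $g'=y|_{\Gamma_0}$, which is continuous and bounded in
$L^2(\Gamma_0)$. So (\ref{split}) gives
\[
\cP T(t)\Phi_0=S(t)\cP\Phi_0-u(t),\qquad
u(t)=\int_0^\infty S(s)\cB g'(t-s)\,ds.
\]
By Theorem \ref{wall}, it suffices to show that
$\|u(t+\tau)-u(t)\|\le C\tau^{1/2}$. Let $K(s)=\bA_wS(s)\cB$.

\smallskip

\textit{The case} $\gamma>0$. By elliptic regularity, $p\mapsto v_p$ is bounded
from $L^2(\Gamma_0)$ to $W$. Thus $\cB p\in D(\bA_w)$, and
$\bA_w\cB p=[v_p,0,\alpha\Delta v_p]$ depends boundedly on $p$. It follows that
$\|K(s)\|\le Ce^{-\omega s}$. An integration by parts gives
\[
u(t)=\cB g(t)+\int_0^\infty K(s)g(t-s)\,ds,
\]
and the required bound follows from (\ref{g}).

\smallskip

\textit{The case} $\gamma=0$. By analyticity, $\|K(s)\|\le C/s$ and
$\|K(s+\tau)-K(s)\|\le C\min(1/s,\tau/s^2)$. We write
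$u(t+\tau)-u(t)=I_1+I_2$, where
\[
I_1=\int_0^\infty[S(s+\tau)-S(s)]\cB g'(t-s)\,ds,\qquad
I_2=\int_0^\tau S(s)\cB g'(t+\tau-s)\,ds.
\]
We integrate by parts, using the primitives in $s$ which vanish at $s=0$:
\begin{align*}
I_1&=-\int_0^\infty[K(s+\tau)-K(s)]\,[g(t)-g(t-s)]\,ds,\\
I_2&=S(\tau)\cB[g(t+\tau)-g(t)]
 -\int_0^\tau K(s)\,[g(t+\tau)-g(t+\tau-s)]\,ds.
\end{align*}
By (\ref{g}),
\[
\|I_1\|+\|I_2\|\le C\tau^{1/2}
+C\int_0^\infty\min(s^{-1/2},\tau s^{-3/2})\,ds\le C\tau^{1/2}.
\]
This proves (\ref{holder}).

\smallskip

Now $R_\beta^4=\int_0^\infty\rho_\beta(\tau)T(\tau)\,d\tau$, with the
probability density $\rho_\beta(\tau)=\beta^4\tau^3e^{-\beta\tau}/6$. Averaging
(\ref{holder}) against it, we get
\begin{equation}
\|\cP T(t)(I-R_\beta^4)\|\le C\beta^{-1/2}+Ce^{-\omega t}. \label{high}
\end{equation}

\medskip

\emph{Step IV (Conclusion of the proof of Theorem \ref{main}).} We add
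(\ref{low}) and (\ref{high}) with $\beta=t^{1/6}$. This gives
$\|\cP T(t)\|\le Ct^{-1/12}$, which is (\ref{r0}).

For (\ref{r1}), note that $\partial_\beta R_\beta=-\beta^{-2}\bA R_\beta^2$, and
that $R_\beta\to I$ strongly as $\beta\to\infty$. Therefore
\[
\bA^{-1}=R_1^4\bA^{-1}-4\int_1^\infty\beta^{-2}R_\beta^5\,d\beta.
\]
We use (\ref{low}) for $\beta\le t^{1/6}$, and (\ref{r0}) for larger $\beta$:
\begin{align*}
\|\cP T(t)\bA^{-1}\|&\le Ct^{-1/3}
+Ct^{-1/3}\int_1^{t^{1/6}}\beta^{-1/2}\,d\beta
+Ct^{-1/12}\int_{t^{1/6}}^\infty\beta^{-2}\,d\beta\\
&\le Ct^{-1/4}.
\end{align*}

Finally, Proposition \ref{spec}(ii) gives
\begin{equation}
\|T(t)\cP\|=\|\cP T(t)^*\|=\|J\cP T(t)J\|=\|\cP T(t)\|. \label{dual}
\end{equation}
This proves (\ref{r2}). The last assertion of (b) follows from
$\cP T(t)\cP=[\cP T(t/2)][T(t/2)\cP]$. \ $\square$

\section{Proofs of Theorems \protect\ref{loads} and \protect\ref{sharp}}

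\noindent\textbf{Proof of Theorem \ref{loads}:} For $k\ge1$, let
$M_k(t)=\|\cQ T(t)\bA^{-k}\|$. Each $M_k$ is bounded and nonincreasing. By
(\ref{QC}),
\[
M_3(t)\le C\|\cC T(t)\bA^{-2}\|.
\]
The operator $\bA^{-2}$ is Hilbert--Schmidt, since $\sum n^{-4/3}<\infty$. So
Proposition \ref{key} shows that $M_3\in L^2(0,\infty)$. By monotonicity,
$tM_3(t)^2\le2\int_{t/2}^tM_3^2\to0$. We take for $M$ a large multiple of $M_3$,
which gives (a).

For (b), one integration by parts in (\ref{duhamel}) yields
\[
(\Phi_G(t),\Xi)=\int_0^t\langle G'(s),\cQ T(t-s)^*(\bA^*)^{-1}\Xi\rangle\,ds
-\langle G(t),\cQ(\bA^*)^{-1}\Xi\rangle.
\]
Hence $\Phi_G(t)$ belongs to $\bH$ and is bounded for $0\le t\le1$. At later
times the boundary term is absent, and for $G\in H^k_0(0,1;U')$ we can integrate
by parts $k$ times. Proposition \ref{spec}(ii) gives
$\|\cQ T(t)^*(\bA^*)^{-k}\|=M_k(t)$, because $J$ only changes the sign of a
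component of $\cQ\Phi$. We conclude that
\begin{equation}
\|\Phi_G(t+1)\|\le M_k(t)\int_0^1\|G^{(k)}(s)\|_{U'}\,ds,\qquad t\ge0.
\label{Gk}
\end{equation}
The case $k=3$ is (b). \ $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{sharp}:}

\medskip

\emph{Step 1 (Alternative (I)).} If $\|T(t)\bA^{-1}\|=O(t^{-\epsilon})$, then
\[
M_{k+1}(t)\le C\|T(t/k)\bA^{-1}\|^k=O(t^{-k\epsilon})
\]
for each $k$. By (\ref{Gk}), $\Phi_G$ decays faster than every power when
$G\in\cG$. In particular, (II) fails.

\medskip

\emph{Step 2 (If (II) fails, then (I) holds).} For integers $j\ge1$, let
\[
\cG_j=\{G\in\cG:\ \|\Phi_G(t+1)\|\le jt^{-1/2-1/j}\text{ for all }t\ge1\}.
\]
These sets are closed, convex and symmetric. If (II) fails, their union is not
meager. Then some $\cG_j$ has an interior point, and so is a neighborhood of
$0$. By homogeneity, there are $k$ and $\epsilon>0$ such that
\begin{equation}
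\|\Phi_G(t+1)\|\le C\|G\|_{C^k}\,t^{-1/2-\epsilon},
\qquad G\in\cG,\ t\ge1. \label{baire}
\end{equation}
Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. For $\beta\ge1$,
put
\[
\chi_\beta(s)=\beta\chi(\beta s),\qquad
X_\beta=\int_0^1\chi_\beta(s)T(s)\,ds.
\]
The range of $X_\beta$ lies in $D(\bA)$. For $G(s)=\chi_\beta(1-s)G_0$ with
$G_0\in U'$, formula (\ref{duhamel}) becomes
\[
(\Phi_G(t+1),\Xi)=\langle G_0,\cQ T(t)^*X_\beta^*\Xi\rangle.
\]
Thus (\ref{baire}) and Proposition \ref{spec}(ii) give
$\|\cQ T(t)X_\beta\|\le C\beta^{k+1}t^{-1/2-\epsilon}$. By (\ref{energy}) and
strong stability,
\[
\|T(t)X_\beta\Xi\|^2=2\int_t^\infty\|\cC T(s)X_\beta\Xi\|^2\,ds
\le C\beta^{2k+2}t^{-2\epsilon}\|\Xi\|^2.
\]
Also $\|(I-X_\beta)\bA^{-1}\|\le1/\beta$, since $\|(I-T(s))\bA^{-1}\|\le s$.
Therefore
\[
\|T(t)\bA^{-1}\|\le C\beta^{k+1}t^{-\epsilon}+1/\beta,
\]
and the choice $\beta=t^{\epsilon/(k+2)}$ gives (I).

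\medskip

\emph{Step 3 (Chambers of revolution).} Choose
$\sup_{\Gamma_0}r<r_1<r_2<\sup_\Omega r$. Consider the functions of angular
order $n$, that is, those which are multiplied by $e^{in\vartheta}$ under
rotation through the angle $\vartheta$. They form a reducing subspace for the
Neumann Laplacian, and they satisfy $\|\nabla u\|_\Omega\ge n\|u/r\|_\Omega$.
Let $\varphi$ be a lowest Neumann eigenfunction in this subspace, with
$\|\varphi\|_\Omega=1$ and eigenvalue $\kappa$. A test function with a fixed
profile supported in $\Omega\cap\{r>r_2\}$ shows that $\kappa\le n^2/r_2^2+C$.

Let $\delta^2=(r_1^{-2}-r_2^{-2})/2$ and $\eta=\exp(\delta n(r_1-r)_+)$. Testing
the eigenvalue equation with $\eta^2\varphi$ gives
\[
\|\nabla(\eta\varphi)\|_\Omega^2=\kappa\|\eta\varphi\|_\Omega^2
+\delta^2n^2\int_{\Omega\cap\{r<r_1\}}|\eta\varphi|^2.
\]
The left side is at least
$n^2r_1^{-2}\int_{\Omega\cap\{r<r_1\}}|\eta\varphi|^2$, and $\eta=1$ for
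$r\ge r_1$. Hence
\[
(\delta^2n^2-C)\int_{\Omega\cap\{r<r_1\}}|\eta\varphi|^2\le\kappa.
\]
For large $n$ it follows that $\|\eta\varphi\|_\Omega\le C$, and then that
$\|\eta\varphi\|_{1,\Omega}\le Cn$. Since $\eta\ge e^{cn}$ on $\Gamma_0$,
(\ref{trace}) gives $\|\varphi\|_{\Gamma_0}\le Ce^{-cn}$, with a smaller $c$.

Put $\beta=\sqrt{1+\kappa}\le Cn$ and $\Phi=[\varphi,i\beta\varphi,0,0,0]$. Then
$\Phi\in D(\bA)$, $\|\Phi\|^2=2\beta^2$, and
$(\bA-i\beta)\Phi=-i\beta\cB(\varphi|_{\Gamma_0})$. Consequently,
\[
\|\bA\Phi\|\le Cn\|\Phi\|,\qquad
\|T(t)\Phi-e^{i\beta t}\Phi\|\le Cte^{-cn}\|\Phi\|.
\]
Taking $n$ to be the integer part of a large multiple of $\log t$, we obtain
$\|T(t)\bA^{-1}\|\ge\|T(t)\Phi\|/\|\bA\Phi\|\ge c/\log t$. \ $\square$

\section{Proof of Theorem \protect\ref{lower}}

We now count modes in the opposite direction: the two dimensional wall has too
few of them to drain the three dimensional chamber quickly.

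\medskip

\emph{Step I (The total dissipation of $n$ acoustic modes).} Let $n\ge2$, and
let $\varphi_1,\dots,\varphi_n$ be the first $n$ Neumann eigenfunctions of
$\Omega$, orthonormal in $H^1(\Omega)$. Put $\Xi_j=[\varphi_j,0,0,0,0]$, and let
$E_n\subset D(\bA)$ be their span. By comparison with the Dirichlet eigenvalues
of a cube in $\Omega$, the $n$th eigenvalue is $O(n^{2/3})$. So, with
$\beta=Cn^{1/3}$,
\begin{equation}
\|\bA\Xi\|\le\beta\|\Xi\|,\qquad\cP\Xi=\cP\bA\Xi=0\qquad(\Xi\in E_n).
\label{En}
\end{equation}

For $\Phi\in D(\bA)$, put $L\Phi=\alpha\Delta v-\dot\theta$. Then
$\|L\Phi\|_{\Gamma_0}\le C\|\cP\bA\Phi\|$, and (\ref{heat}) says that
$b(\theta,\phi)=(L\Phi,\phi)_{\Gamma_0}$. Let $\{e_k\}$ be an orthonormal basis
of $L^2(\Gamma_0)$ consisting of eigenfunctions of the form $b$. Its eigenvalues
satisfy $\sigma_k\ge ck$, and
\[
\|\cC\Phi\|^2=\sum_k\sigma_k^{-1}|(L\Phi,e_k)_{\Gamma_0}|^2.
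\]
Let $L_t$ be the restriction of $LT(t)$ to $E_n$. The numbers
$c_k=\|L_t^*e_k\|^2$ satisfy $c_k\le\|L_t\|^2$ and $\sum_kc_k\le n\|L_t\|^2$.
Splitting the sum over $k$ at $k=n$, we find that
\begin{equation}
d_n(t):=\sum_{j=1}^n\|\cC T(t)\Xi_j\|^2=\sum_k\frac{c_k}{\sigma_k}
\le C\log n\,\big\|\cP T(t)\bA|_{E_n}\big\|^2. \label{dn}
\end{equation}
On the other hand, by (\ref{energy}),
\begin{equation}
\sum_{j=1}^n\|T(t)\Xi_j\|^2=n-2\int_0^td_n(s)\,ds. \label{sum}
\end{equation}

\medskip

\emph{Step II (Proof of (a)).} The two norms in (a) are equal by (\ref{dual}).
We let $t\to\infty$ in (\ref{sum}), and use strong stability, (\ref{En}) and
(\ref{dn}):
\[
n\le Cn^{2/3}\log n\int_0^\infty\|\cP T(t)\|^2\,dt.
\]
Since $n$ is arbitrary, the integral is infinite.

\medskip

\emph{Step III (Proof of (b)).} Let $\Xi\in E_n$ be a unit vector, and let
$\Psi(t)=\cP T(t)\Xi$. By (\ref{En}), the estimate (\ref{holder}) applies to
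$\Xi$ and to $\bA\Xi$ with no transient term. So $\Psi$ and
$\Psi'=\cP T(t)\bA\Xi$ are H\"older continuous of order $1/2$, with constants
$C$ and $C\beta$ respectively. We take $\tau=1/\beta$ in the identity
\[
\Psi'(t)=\frac{\Psi(t+\tau)-\Psi(t)}{\tau}
-\frac1\tau\int_0^\tau[\Psi'(t+s)-\Psi'(t)]\,ds,
\]
and obtain $\|\Psi'(t)\|\le C\beta^{1/2}$. Then (\ref{dn}) gives
$d_n(t)\le Cn^{1/3}\log n$.

By (\ref{sum}), whenever $t\le cn^{2/3}/\log n$ there is an index $j$ with
$\|T(t)\Xi_j\|^2\ge1/2$. For such $t$, (\ref{En}) yields
$\|T(t)\bA^{-1}\|\ge cn^{-1/3}$. Given a large $t$, we may take for $n$ the
integer part of a large fixed multiple of $(t\log t)^{3/2}$. This proves (b).
\ $\square$

\end{document}
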